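\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\fvl}{\mathrm{FVL}}
\newcommand{\fbp}{\mathrm{FBL}^{(p)}}
\newcommand{\fbq}{\mathrm{FBL}^{(q)}}
\newcommand{\fbu}{\mathrm{FBL}^{\uparrow p}}
\newcommand{\weak}{\mathrm{weak}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Positive approximation in free Banach lattices]{Positive approximation in free Banach lattices, by averaging rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oikhberg's theorem that $\fbp[E]$ has the $\lambda$-Positive Approximation Property whenever the Banach space $E$ has the $\lambda$-Approximation Property. The approximating operators are averages, against a polynomial weight, of lattice homomorphisms induced by orthogonal matrices. No description of the unit ball is needed. The argument also applies to free lattices with an upper $p$-estimate, with no loss in the constant. Independently of this, we give short proofs of Oikhberg's results on $(q,p)$-mixing operators and on the unit balls of free lattices.
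\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}\label{intro}

Free Banach lattices turn linear operators into lattice homomorphisms, and this alone accounts for their approximation properties, as we show in this note. We start with the definitions. Let $E$ be a Banach space, and $1\le p\le\infty$. The \emph{free $p$-convex Banach lattice} $\fbp[E]$ is characterized by three conditions.
\begin{enumerate}
\item It is $p$-convex with constant $1$: $\|(\sum_k|z_k|^p)^{1/p}\|\le(\sum_k\|z_k\|^p)^{1/p}$ for all finite families $(z_k)$.
\item It comes with a linear isometry $e\mapsto\delta_e$ of $E$ into it, and the sublattice $\fvl[E]$ generated by the $\delta_e$ is dense.
\item If a Banach lattice $X$ satisfies (1), then each $T\in B(E,X)$ determines a unique lattice homomorphism $\widehat T:\fbp[E]\to X$ with $\widehat T\delta_e=Te$; moreover, $\|\widehat T\|=\|T\|$.
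\end{enumerate}
For $1<p<\infty$, putting $\vee_k|z_k|$ on the left side of (1) defines the \emph{free lattice with an upper $p$-estimate}, $\fbu[E]$. These lattices were constructed in \cite{ART,JLTTT}; a general reference is \cite{OTTT}.

A Banach space has the \emph{$\lambda$-Approximation Property} ($\lambda$-AP) if its identity is a point-norm limit of a net of finite rank operators of norm at most $\lambda$. A Banach lattice has the \emph{$\lambda$-Positive Approximation Property} ($\lambda$-PAP) if these operators can be chosen positive. Oikhberg \cite[Theorem 3.4]{Oi} proved that $\fbp[E]$ has the $\lambda$-PAP when $E$ has the $\lambda$-AP. The difficulty lies in the finite dimensional case. To handle it, he describes the unit ball of $\fbp[E]$ using the Maurey--Nikishin factorization theorem, extracts an equicontinuous family of functions controlling the norm, and then estimates operators built from partitions of unity.

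In Section~\ref{s:pap} we prove this theorem (Theorem~\ref{t:main}) by replacing those steps with one formula. For $\dim E=n$, and $\overline U$ the lattice homomorphism induced by a matrix $U$, we take
\[
P_mf=c_m\int_{O(n)}(n+\tr U)^m\;\overline Uf\,dU .
\]
This operator is positive because each $\overline U$ is. It is almost contractive, and tends to the identity, because the weight concentrates at $I$. It has finite rank because the weight is a polynomial. The same proof gives the $\lambda$-PAP for $\fbu[E]$ (Theorem~\ref{t:upper}), where \cite[Theorem 3.5]{Oi} has $\lambda K_p$, with $K_p$ coming from Pisier's factorization theorem.

Averaging over a compact group is a classical device; for rotations of the plane, our weight is the de la Vall\'ee Poussin kernel. Convolution was used to prove the metric approximation property of Lipschitz-free spaces by Godefroy and Kalton \cite{GK} (over finite dimensional spaces), and by Doucha and Kaufmann \cite{DK} (over compact groups). De Pagter and Wickstead \cite{dPW} averaged the free norm over rotations, for a different purpose. Our passage from finite dimensional to general $E$ is the one in \cite{Oi}.

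The remaining sections treat the other two results announced in the abstract of \cite{Oi}. Section~\ref{s:mixing} characterizes the operators which extend to lattice homomorphisms $\fbq[E]\to\fbp[F]$, and Section~\ref{s:ball} describes the unit balls. Sections \ref{s:pap}, \ref{s:mixing} and \ref{s:ball} are independent of each other, and use no result of \cite{Oi}.

All spaces are real, $\ball(E)$ is the closed unit ball of $E$, and $\ell_\infty$-sums are read as maxima. For the positively homogeneous functional calculus, see \cite[Section 1.d]{LT2}.

We close the introduction with two standard facts. First, by (3), each $u\in B(E,F)$ induces a lattice homomorphism $\overline u:\fbp[E]\to\fbp[F]$ with $\overline u\delta_e=\delta_{ue}$. For $x^*\in E^*$ and $f\in\fbp[E]$, write $f(x^*)=\widehat{x^*}(f)$. The uniqueness in (3) gives $\overline{I}=I$, as well as
\begin{equation}\label{eq:functor}
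\|\overline u\|=\|u\|,\quad \overline{uv}=\overline u\,\overline v,\quad (\overline uf)(y^*)=f(u^*y^*),\quad f(tx^*)=tf(x^*)\ \ (t\ge0).
\end{equation}
The same holds for $\fbu$. Second, an element $f\in\fbp[E]$ is determined by the function $x^*\mapsto f(x^*)$. In fact (see \cite{JLTTT} or \cite[Section 2]{OTTT}), its norm equals
\begin{equation}\label{eq:norm}
\|f\|_p=\sup\big\{\|(f(x_j^*))_{j=1}^n\|_{\ell_p}:\ n\in\mathbb N,\ \|(x_j^*)_{j=1}^n\|_{p,\weak}\le1\big\},
\end{equation}
where $\|(x_j^*)\|_{p,\weak}=\sup_{e\in\ball(E)}\|(\langle x_j^*,e\rangle)_j\|_{\ell_p}$. The formula \eqref{eq:norm} itself is needed only in Section~\ref{s:mixing}.

\section{Positive approximation by averages of rotations}\label{s:pap}

\subsection{The lattice $\fbp[E]$}\label{ss:main}

Our main goal is:

\begin{thm}\label{t:main}
Let $1\le p\le\infty$. If $E$ has the $\lambda$-AP, then $\fbp[E]$ has the $\lambda$-PAP.
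\end{thm}

We first record a continuity property.

\begin{lem}\label{l:cont}
If a bounded net $(u_\alpha)\subset B(E)$ converges to $u$ point-norm, then $\overline{u_\alpha}\to\overline u$ point-norm.
\end{lem}

\begin{proof}
The $\overline{u_\alpha}$ are uniformly bounded lattice homomorphisms. Hence the set of $f$ with $\overline{u_\alpha}f\to\overline uf$ is a closed sublattice. It contains every $\delta_e$.
\end{proof}

\begin{prop}\label{p:finite}
If $E$ is finite dimensional, then there is a sequence of positive finite rank contractions on $\fbp[E]$ converging to the identity point-norm.
\end{prop}

\begin{proof}
Identify $E$ with $\Real^n$ ($n\ge1$) as a vector space, and view the orthogonal group $O(n)$ as a subset of $B(E)$. Its elements need not be isometries of $E$. Let $dU$ be the Haar probability measure on $O(n)$, and set
\[
k_m(U)=c_m(n+\tr U)^m,\qquad\text{with } c_m>0 \text{ chosen so that }\int k_m(U)\,dU=1 .
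\]
The function $n+\tr U$ takes values in $[0,2n]$, and equals $2n$ only at $U=I$. Outside a given open neighborhood of $I$ it is therefore at most some $a<2n$. For $b\in(a,2n)$, it exceeds $b$ on an open set of measure $\theta>0$. So $k_m\le\theta^{-1}(a/b)^m$ outside that neighborhood, and consequently
\begin{equation}\label{eq:peak}
\int k_m(U)h(U)\,dU\to h(I)\qquad\text{for every } h\in C(O(n)).
\end{equation}

By Lemma~\ref{l:cont}, the map $U\mapsto\overline Uf$ is continuous for each $f\in\fbp[E]$, so we can define
\[
P_mf=\int k_m(U)\,\overline Uf\,dU .
\]
The operator $P_m$ is positive. By \eqref{eq:functor} and \eqref{eq:peak},
\[
\|P_m\|\le\gamma_m:=\int k_m(U)\|U\|\,dU\to1,\qquad
\|P_mf-f\|\le\int k_m(U)\|\overline Uf-f\|\,dU\to0 .
\]
Thus $\gamma_m^{-1}P_m$ are positive contractions converging to the identity point-norm.

It remains to see that $P_m$ has finite rank. Fix a non-zero $x_0^*\in E^*$. Every element of $E^*$ has the form $tV^*x_0^*$, with $t\ge0$ and $V\in O(n)$. Hence the linear map sending $g\in\fbp[E]$ to the function $V\mapsto g(V^*x_0^*)$ on $O(n)$ is injective. For $g=P_mf$, the substitution $W=VU$ gives
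\begin{align*}
(P_mf)(V^*x_0^*)&=\int k_m(U)\,f\big((VU)^*x_0^*\big)\,dU
=\int k_m(V^{-1}W)\,f(W^*x_0^*)\,dW\\
&=c_m\int\Big(n+\sum_{i,j}V_{ij}W_{ij}\Big)^m f(W^*x_0^*)\,dW .
\end{align*}
This is a polynomial of degree at most $m$ in the entries of $V$, and such polynomials form a finite dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal P$ be the point-norm closure of the set of positive finite rank operators on $\fbp[E]$ of norm at most $\lambda$. Suppose $u\in B(E)$ has finite rank, and $\|u\|\le\lambda$. Write $u=jv$, where $v:E\to G=u(E)$ acts as $u$, and $j:G\to E$ is the inclusion. Let $(Q_m)$ be the contractions on $\fbp[G]$ given by Proposition~\ref{p:finite}. The operators $\overline j\,Q_m\overline v$ are positive, have finite rank and norm at most $\lambda$, and converge point-norm to $\overline j\,\overline v=\overline u$. So $\overline u\in\mathcal P$. By assumption, a net of such operators $u$ converges to $I_E$ point-norm, and Lemma~\ref{l:cont} shows that $\mathcal P$ contains the identity.
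\end{proof}

\subsection{The lattice $\fbu[E]$}

\begin{thm}\label{t:upper}
Let $1<p<\infty$. If $E$ has the $\lambda$-AP, then $\fbu[E]$ has the $\lambda$-PAP.
\end{thm}

\begin{proof}
The preceding argument used only \eqref{eq:functor}, the density of $\fvl[E]$, and the fact that, for finite dimensional $E$, an element $f$ is determined by the values $f(x^*)$. We verify this last fact directly; the verification works for $\fbp[E]$ as well.

Let $e_1,\dots,e_n$ be a basis of $E$, and consider the continuous seminorm
\[
M(f)=\sup\Big\{|f(x^*)|:\ \sum_i|\langle x^*,e_i\rangle|\le1\Big\}.
\]
Any $f\in\fvl[E]$ equals $\Psi(\delta_{e_1},\dots,\delta_{e_n})$ for a lattice-linear expression $\Psi$, and $|\Psi(t_1,\dots,t_n)|\le M(f)\sum_i|t_i|$ on $\Real^n$. Lattice-linear inequalities valid in $\Real$ hold in every Banach lattice, so $|f|\le M(f)\sum_i|\delta_{e_i}|$. Thus $\|f\|\le M(f)\sum_i\|e_i\|$, and by density this holds for all $f$.
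\end{proof}

\section{Lattice extensions and mixing operators}\label{s:mixing}

Use \eqref{eq:norm} to define $\|f\|_p\in[0,\infty]$ for every positively homogeneous $f:E^*\to\Real$. For an operator $T$ from $E^*$ to a Banach space, put $f_T(x^*)=\|Tx^*\|$. Then $\|f_T\|_p$ is the $p$-summing norm $\pi_p(T)$, since by Goldstine's theorem weak $\ell_p$-norms in $E^*$ can be computed over $\ball(E)$. An operator $v$ is \emph{$(q,p)$-mixing} when
\[
\mu_{q,p}(v)=\sup\{\pi_p(Tv):\ \pi_q(T)\le1\}<\infty ;
\]
see \cite[Section 32]{DF} or \cite[Chapter 20]{Pietsch} for equivalent definitions. The following is \cite[Theorem 6.1]{Oi}.

\begin{thm}\label{t:mixing}
Let $1\le p,q\le\infty$ and $u\in B(E,F)$. There is a bounded lattice homomorphism $\overline u:\fbq[E]\to\fbp[F]$ with $\overline u\delta_e=\delta_{ue}$ for all $e\in E$ precisely when $u^*$ is $(q,p)$-mixing, and then $\|\overline u\|=\mu_{q,p}(u^*)$.
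\end{thm}

Let $S_q\subset\ball(\fbq[E])$ consist of the functions $(\sum_{i=1}^N|\delta_{e_i}|^q)^{1/q}$ with $N\in\mathbb N$ and $(\sum_i\|e_i\|^q)^{1/q}\le1$. We need a finite form of Pietsch's domination argument.

\begin{lem}\label{l:dom}
Suppose $f:E^*\to\Real$ is positively homogeneous, $\|f\|_q<1$, and $x_1^*,\dots,x_n^*\in E^*$. Then some $g\in S_q$ satisfies $|f(x_j^*)|\le g(x_j^*)$ for all $j$.
\end{lem}

\begin{proof}
As $f(0)=0$, we may assume that all $x_j^*$ are non-zero. For $q=\infty$ we have $|f(x_j^*)|<\|x_j^*\|$, so take $g=\vee_j|\delta_{e_j}|$, where $e_j\in\ball(E)$ almost norms $x_j^*$.

For $q<\infty$, the set $K=\{(g(x_j^*)^q)_j:g\in S_q\}\subset\Real^n$ is convex. If the lemma fails, $K$ is disjoint from $(|f(x_j^*)|^q)_j+\Real^n_+$. Separating these sets, we find $t_1,\dots,t_n\ge0$, not all zero, with $\sum_jt_jg(x_j^*)^q\le\sum_jt_j|f(x_j^*)|^q$ for all $g\in S_q$. Put $z_j^*=t_j^{1/q}x_j^*$, and take $g=|\delta_e|$ with $e\in\ball(E)$. We get
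\[
0<\|(z_j^*)\|_{q,\weak}\le\|(f(z_j^*))\|_{\ell_q}\le\|f\|_q\,\|(z_j^*)\|_{q,\weak},
\]
contradicting $\|f\|_q<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
Let $C=\sup_{g\in S_q}\|g\circ u^*\|_p\in[0,\infty]$. Applying Lemma~\ref{l:dom} to families $x_j^*=u^*y_j^*$ gives $\|f\circ u^*\|_p\le C$ whenever $\|f\|_q<1$, and hence whenever $\|f\|_q\le1$. Therefore
\begin{equation}\label{eq:sandwich}
\sup_{f\in\mathcal K}\|f\circ u^*\|_p=C\qquad\text{whenever}\quad S_q\subset\mathcal K\subset\{f:\|f\|_q\le1\}.
\end{equation}
Each element of $S_q$ is of the form $f_T$, with $Tx^*=(\langle x^*,e_i\rangle)_i\in\ell_q^N$. So we may take $\mathcal K=\{f_T:\pi_q(T)\le1\}$, which yields $C=\mu_{q,p}(u^*)$.

Now take $\mathcal K=\ball(\fbq[E])$. If $C<\infty$, then the lattice homomorphism $f\mapsto f\circ u^*$ from $\fvl[E]$ to $\fvl[F]$ is bounded, and extends to the required $\overline u$. Conversely, if $\overline u$ exists, then $(\overline uf)(y^*)=f(u^*y^*)$ for all $f$, since both sides are continuous lattice homomorphisms of $f$ which agree on the generators. By \eqref{eq:sandwich}, $\|\overline u\|=C$.
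\end{proof}

The identity $C=\mu_{q,p}(u^*)$ is a form of the classical description of mixing operators by finite families of vectors \cite{DF,Pietsch}.

\section{Unit balls as solid convex hulls}\label{s:ball}

Let $Z$ be either $\fbp[E]$ or $\fbu[E]$. In any Banach lattice, write $[z_1,\dots,z_n]$ for $(\sum_k|z_k|^p)^{1/p}$ in the first case, and for $\vee_k|z_k|$ in the second. Put
\[
S=\Big\{[\delta_{e_1},\dots,\delta_{e_N}]:\ N\in\mathbb N,\ \Big(\sum_i\|e_i\|^p\Big)^{1/p}\le1\Big\}\subset\ball(Z).
\]
The next statement contains \cite[Proposition 2.4]{Oi}, and \cite[Proposition 2.7]{Oi} with $K_p=1$. We claim no novelty for the auxiliary lattice in its proof. It is the standard one from the factorization of convex operators: see \cite{RT}, and also \cite{GS,GLTT}, which cover upper $p$-estimates.

\begin{prop}\label{p:ball}
If $f\in\fvl[E]$ and $\|f\|_Z<1$, then $|f|\le g$ for some $g\in\conv S$. Consequently, $\ball(Z)$ is the smallest closed solid convex set containing $S$.
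\end{prop}

\begin{proof}
The set $A=\{f\in Z:|f|\le g\text{ for some }g\in\conv S\}$ is solid, convex, and contained in $\ball(Z)$. Its Minkowski functional $\rho$ is thus a lattice norm on the ideal $Y_0=\bigcup_{t>0}tA$, and $\rho(\delta_e)\le\|e\|$.

Suppose $\rho(f_k)<a_k$ for $1\le k\le n$, where $\|(a_k)\|_{\ell_p}\le1$. Then $|f_k|\le a_k\sum_jt_{kj}g_{kj}$, for some convex combinations of elements $g_{kj}\in S$. The bracket is monotone in the moduli of its variables, and convex in each of them, so
\[
[f_1,\dots,f_n]\le\sum_{j_1,\dots,j_n}t_{1j_1}\cdots t_{nj_n}\,[a_1g_{1j_1},\dots,a_ng_{nj_n}].
\]
Each bracket on the right belongs to $S$, hence $[f_1,\dots,f_n]\in A$. By homogeneity,
\begin{equation}\label{eq:rho}
\rho([f_1,\dots,f_n])\le\|(\rho(f_k))_k\|_{\ell_p}\qquad(f_1,\dots,f_n\in Y_0).
\end{equation}

Let $Y$ be the completion of $(Y_0,\rho)$. For each $\varepsilon>0$, the bracket differs from a fixed lattice-linear expression by at most $\varepsilon\sum_k|z_k|$. So, for elements of $Y_0$, it has the same value whether computed in $Z$ or in $Y$. It is also norm continuous, so \eqref{eq:rho} holds throughout $Y$. By the universal property of $Z$, the contraction $E\to Y:e\mapsto\delta_e$ extends to a contractive lattice homomorphism $Z\to Y$, which is the identity on $\fvl[E]$. Thus $\rho(f)\le\|f\|_Z$ for $f\in\fvl[E]$, proving the first assertion. The second follows from the density of $\fvl[E]$, as every solid convex set containing $S$ contains $A$.
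\end{proof}

\end{document}
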